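# A short proof that metrizable precompact groups have discrete duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Hernández and Uspenskij proved that the unitary dual of a metrizable precompact group is discrete in the Fell topology. We give a short proof in which the only representation theory is Schur's lemma. A mean value identity shows that the positive definite functions of irreducible representations that are close to 1 on a fixed neighbourhood of the identity are equicontinuous. A downward induction then finishes the proof. The same argument applies to almost metrizable dense subgroups of locally compact groups with small invariant neighbourhoods.

## 1. Introduction

Groups are Hausdorff, and representations are unitary and strongly continuous. For a function $u$ on a set $A$, write $\|u\|_A=\sup_A|u|$.

For a representation $\sigma$ of a topological group $G$, let $P_\sigma$ be the set of finite sums of functions $x\mapsto\langle\sigma(x)v,v\rangle$. Every $g\in P_\sigma$ satisfies $|g|\le g(e)$. The dual $\widehat G$ is the set of equivalence classes of irreducible representations. In the *Fell topology*, the basic neighbourhoods of $\rho\in\widehat G$ are the finite intersections of the sets
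$$
W(f,K,\varepsilon)=\{\sigma\in\widehat G:\ \|g-f\|_K<\varepsilon\text{ for some }g\in P_\sigma\},
$$
where $f\in P_\rho$, $K\subseteq G$ is compact, and $\varepsilon>0$. By scaling, it suffices to use functions with $f(e)=1$.

A group is *precompact* if it is a dense subgroup of a compact group. We reprove the main theorem of [FHU1], which is Theorem 4.1 there.

**Theorem A** (Ferrer–Hernández–Uspenskij). *If $G$ is a metrizable precompact group, then $\widehat G$ is discrete.*

### Previous work

The abelian case is due to Außenhofer [Au] and Chasco [Ch], who treat dense subgroups of all metrizable abelian groups. Lukács [Lu] extended Chasco's method to spaces of homomorphisms into a fixed compact group such as $U(d)$. This does not give Theorem A, because a Fell neighbourhood involves all dimensions at once.

The only proof of Theorem A that I know of is the one in [FHU1]. It enumerates the dual by the Peter–Weyl theorem and rests on six lemmas:

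1. compactness of the set of normalized functions in $P_\sigma$;
2. a description of the central matrix coefficients;
3. detection of the distance to a compact set of functions on a finite set;
4. the $T_1$ property of $\widehat G$;
5. a Riemann–Lebesgue lemma for characters;
6. a best approximation property of normalized characters, proved by vector-valued averaging.

From these it constructs a finite neighbourhood of each point and concludes by the $T_1$ property. The sequel [FHU2] extends the theorem to almost metrizable precompact groups, by a further argument that reduces to Theorem A.

### What is new

The proof in Section 2 needs one short lemma. It does not use the Peter–Weyl theorem, finite-dimensionality of irreducible representations, countability of the dual, characters, or the Riemann–Lebesgue lemma. It produces a one-point neighbourhood directly, so there is no separate $T_1$ step.

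The same proof gives Theorem B in Section 3, which concerns locally compact groups with small invariant neighbourhoods. That theorem contains the result of [FHU2], and I have not seen it stated before. Section 4 gives brief proofs of the other three principal results of [FHU1], mostly by the original ideas. The proof of Theorem A uses neither Section 3 nor Section 4.

The two devices we combine are classical. One is that a central function acts as a scalar in an irreducible representation. The other is the choice of finite sets along a neighbourhood base by means of equicontinuity, as in the Banach–Dieudonné theorem and in [Ch, Lu]. As in [FHU1], the resulting compact set is a union of finite sets shrinking to $e$.

## 2. Proof of Theorem A

Let $G$ be dense in the compact group $H$, and let $m$ be the normalized Haar measure of $H$. We use three textbook facts (see [Fo] for background).

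* **Extension.** A representation $\sigma$ of $G$ extends uniquely to $H$, because each map $x\mapsto\sigma(x)v$ is uniformly continuous. Irreducibility and equivalence are unaffected. Thus $\widehat G=\widehat H$ as sets, and we regard $P_\sigma$ as a subset of $C(H)$.
* **Invariant neighbourhoods.** A closed neighbourhood $O$ of $e$ in $H$ contains a compact conjugation-invariant neighbourhood, namely $V=\bigcap_{x\in H}xOx^{-1}$. By regularity of $m$, we have $m(xV\triangle yV)\to0$ as $y\to x$.
* **Schur's lemma.** A bounded operator commuting with an irreducible representation is scalar, and one intertwining two inequivalent irreducible representations $\rho,\sigma$ is zero. Applying the second statement to $\int_H\sigma(x)A\rho(x)^{-1}\,dm(x)$, with $A$ of rank one, gives $P_\rho\perp P_\sigma$ in $L^2(H)$.

Let $P$ be the union of the sets $P_\sigma$ over all irreducible $\sigma$.

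**Lemma.** *For every neighbourhood $U$ of $e$ in $G$, the family $\{g\in P:\|g-1\|_U\le\frac12\}$ is equicontinuous on $H$.*

*Proof.* The closure of $U$ is a neighbourhood of $e$ in $H$, so it contains a compact conjugation-invariant neighbourhood $V$. Let $g\in P_\sigma$ belong to the family. The operator $\int_V\sigma(z)\,dm(z)$ commutes with $\sigma(H)$, so it is a scalar $\lambda$. Multiplying by $\sigma(x)$ and taking matrix coefficients gives the mean value identity
$$
\int_{xV}g\,dm=\lambda\,g(x)\qquad(x\in H).
$$
We have $\operatorname{Re}g\ge\frac12$ on $V$, and $|g|\le g(e)\le\frac32$ on $H$. Taking $x=e$ therefore gives $|\lambda|\ge m(V)/3$. Hence
$$
|g(x)-g(y)|=\frac1{|\lambda|}\left|\int_{xV}g\,dm-\int_{yV}g\,dm\right|
\le\frac92\cdot\frac{m(xV\triangle yV)}{m(V)} .
$$
The right side does not depend on $g$ or $\sigma$, and it tends to $0$ as $y\to x$. ∎

**Proof of Theorem A.** Fix $\rho\in\widehat G$ and $f\in P_\rho$ with $f(e)=1$. Put $\varepsilon=\frac15\|f\|_{L^2}$, so that $0<\varepsilon\le\frac15$. Choose a base $G=U_0\supseteq U_1\supseteq\cdots$ of neighbourhoods of $e$ in $G$, and set
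$$
A_n=\{g\in P:\ \|g-f\|_{U_n}\le2\varepsilon\}.
$$
Every $g\in A_n$ satisfies $|g-1|\le\frac12$ on the neighbourhood $U_n\cap\{|f-1|<\frac1{10}\}$ of $e$. By the Lemma, each $A_n$ is equicontinuous.

For each $n\ge 0$ we can therefore cover $H$ by finitely many open sets, on each of which every function $g-f$ with $g\in A_{n+1}$ varies by at most $\varepsilon$. Pick a point of $U_n$ in each of these sets that meets $U_n$. This gives a finite set $F_n\subseteq U_n$ with
$$
\|g-f\|_{U_n}\le\|g-f\|_{F_n}+\varepsilon\qquad\text{for all }g\in A_{n+1}.\tag{1}
$$
The set $K=\{e\}\cup\bigcup_nF_n\subseteq G$ is compact, since every neighbourhood of $e$ contains all but finitely many of its points.

Let $\sigma\in W(f,K,\varepsilon)$, and take $g\in P_\sigma$ with $\|g-f\|_K<\varepsilon$. By continuity at $e$, we have $g\in A_n$ for large $n$. By (1), $g\in A_{n+1}$ implies $g\in A_n$. Hence $g\in A_0$, and by density $\|g-f\|_H\le2\varepsilon$.

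If $\sigma\ne\rho$, then $g\perp f$, and so
$$
5\varepsilon=\|f\|_{L^2}\le\|g-f\|_{L^2}\le\|g-f\|_H\le2\varepsilon,
$$
which is absurd. Thus $W(f,K,\varepsilon)=\{\rho\}$. ∎

Errors do not accumulate in the induction. Membership in $A_{n+1}$ supplies only a modulus of continuity, and the bound on $U_n$ comes afresh from the values on $F_n$.

## 3. What else the proof gives

A locally compact group is *SIN* if it has a base of conjugation-invariant neighbourhoods of $e$. Compact, abelian and discrete groups are examples. Irreducible representations of SIN groups can be infinite-dimensional.

A group $G$ is *almost metrizable* if it has a compact subgroup $N$ with a countable base of neighbourhoods in $G$. This condition on $N$ is equivalent to metrizability of $G/N$ [AT, Lemma 4.3.19].

**Theorem B.** *Let $G$ be an almost metrizable dense subgroup of a locally compact SIN group $H$. Then restriction $\widehat H\to\widehat G$ is a homeomorphism.*

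*Proof.* Restriction is a bijection as before. It is continuous because compact subsets of $G$ are compact in $H$.

The group $H$ has arbitrarily small compact invariant neighbourhoods $V$ of $e$. A conjugation multiplies left Haar measure by a constant and preserves $V$, so it preserves the measure. The Lemma therefore holds with the same proof.

Let $\rho$ be irreducible, let $f\in P_\rho$ with $f(e)=1$, let $C\subseteq H$ be compact, and let $0<\varepsilon\le\frac15$. Choose a relatively compact open set $O\supseteq C\cup N$ in $H$, and a base $O\cap G=U_0\supseteq U_1\supseteq\cdots$ of neighbourhoods of $N$ in $G$. Define $A_n$ and $F_n$ as in Section 2, covering $\overline O$ instead of $H$. The set $K=N\cup\bigcup_nF_n\subseteq G$ is compact, since every open set containing $N$ contains all but finitely many of its points.

Suppose $g\in P$ and $\|g-f\|_K<\varepsilon$. The open set $\{|g-f|<\varepsilon\}$ contains $N$, hence some $U_n$, so $g\in A_n$. By (1), $g\in A_0$. Since $C\subseteq\overline{U_0}$, we get $\|g-f\|_C\le2\varepsilon$. Thus $W(f,K,\varepsilon)\subseteq W(f,C,3\varepsilon)$, and the inverse of restriction is continuous. ∎

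For compact $H$ the dual $\widehat H$ is discrete by orthogonality, so we recover the main theorem of [FHU2].

**Remark.** The construction also gives [FHU1, Corollary 4.2]: for metrizable precompact $G$, a single compact set $Q\subseteq G$ makes $W(h,Q,\frac16)$ finite for every $h\in P$ with $h(e)=1$.

Let $Q$ be the set $K$ of Section 2 for $f=1$ and $\varepsilon=\frac15$. Given $h$, choose $n$ with $\|h-1\|_{U_n}\le\frac1{30}$. If $g\in P$ and $\|g-h\|_Q<\frac16$, then $|g-1|<\frac15$ on $Q\cap U_n$, so the downward induction reaches $g\in A_n$. By Arzelà–Ascoli, $A_n$ is relatively compact in $C(H)$, and hence in $L^2(H)$. Its members have $L^2$-norm at least $\frac35m(\overline{U_n})^{1/2}$. So $A_n$ contains no infinite orthogonal family, and it meets only finitely many $P_\sigma$.

## 4. The companion results

For completeness we prove Theorems 5.1, 5.2 and 6.1 of [FHU1]. The arguments are shortened versions of those given there. The main change is in (b), where an elementary induction replaces the theorem that compact groups are dyadic.

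In this section we do use the Peter–Weyl theorem: the irreducible representations of a compact group are finite-dimensional and separate points. In particular, a non-metrizable precompact group has uncountably many inequivalent ones.

**Theorem C** (Ferrer–Hernández–Uspenskij).

(a) *If $G$ is a non-metrizable precompact group whose compact subsets are metrizable (for example, if $G$ is countable), then the trivial representation $1_G$ is not isolated in $\widehat G$.*

(b) *Every non-metrizable compact group $H$ has a dense subgroup $G$ such that $1_G$ is not isolated in $\widehat G$.*

(c) *A countably infinite abelian precompact group $G$ does not have property (T).*

*Proof of (a).* We use only that compact subsets of $G$ are metrizable and that $G$ has uncountably many inequivalent finite-dimensional irreducible representations. Uncountably many of these can be realized on the same space $\mathbb C^d$. Give the matrix space $M_d$ the Hilbert–Schmidt norm, normalized by $\|I\|=1$.

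Let $K\subseteq G$ be compact and let $\varepsilon>0$. Since $C(K,M_d)$ is separable, two of these representations, $\rho$ and $\sigma$, satisfy $\|\rho(x)-\sigma(x)\|<\varepsilon/d$ on $K$. The representation $\tau(x)A=\rho(x)A\sigma(x)^{-1}$ on $M_d$ has no nonzero invariant vector, by Schur's lemma, and $\|\tau(x)I-I\|<\varepsilon/d$ on $K$.

Now $\tau$ is an orthogonal sum of at most $d^2$ irreducible representations. So the projection $w$ of $I$ to one of them has norm at least $1/d$. For $u=w/\|w\|$ and $x\in K$,
$$
|\langle\tau(x)u,u\rangle-1|\le\|\tau(x)u-u\|<\varepsilon .
$$
This nontrivial summand therefore lies in $W(1,K,\varepsilon)$. ∎

*Proof of (b).* Choose inequivalent irreducible representations $\rho_\alpha$ of $H$, for $\alpha<\omega_1$. For $\beta\le\omega_1$, let $H_\beta$ be the image of $H$ under $(\rho_\alpha)_{\alpha<\beta}$ in the corresponding product of unitary groups. Call a sequence $(x_k)$ *rich* if every nonempty open set contains $x_k$ for infinitely many $k$. We construct rich sequences in all the $H_\beta$, compatible with the projections, starting from the trivial group $H_0$.

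At a successor step, the projection $p:H_{\beta+1}\to H_\beta$ is a continuous surjective homomorphism of compact groups, so it is open. The group $H_{\beta+1}$ has a countable base of nonempty open sets. List them as $B_1,B_2,\dots$, repeating each infinitely often. Choose $k_1<k_2<\cdots$ with $x_{k_j}\in p(B_j)$. Lift $x_{k_j}$ into $B_j$, and lift the remaining terms arbitrarily.

At a limit step, the coordinates already chosen define a sequence in the product. Basic open sets depend on finitely many coordinates, so this sequence lies in the closed set $H_\beta$ and is rich there.

The rich sequence in $H_{\omega_1}$ generates a countable dense subgroup $D$. The map $q:H\to H_{\omega_1}$ is open, so $G=q^{-1}(D)$ is dense in $H$. The coordinate representations of $D$ are irreducible and pairwise inequivalent, so the proof of (a) applies to $D$. Given a compact set $K\subseteq G$ and $\varepsilon>0$, it yields a nontrivial $\pi\in W(1,q(K),\varepsilon)\subseteq\widehat D$. Then $\pi\circ q$ is a nontrivial element of $W(1,K,\varepsilon)\subseteq\widehat G$. ∎

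*Proof of (c).* We need a representation $\pi$ without nonzero invariant vectors such that, for every compact $K\subseteq G$ and $\varepsilon>0$, some unit vector $v$ satisfies $\|\pi(x)v-v\|<\varepsilon$ on $K$.

The continuous characters of $G$ form a group that separates the points of $G$, so this group is infinite. Since $\mathbb T^G$ is compact and metrizable, some sequence of distinct continuous characters $\psi_k$ converges pointwise. The nontrivial characters $\chi_k=\psi_{k+1}\overline{\psi_k}$ then tend to $1$ pointwise. The representation $\pi=\bigoplus_k\chi_k$ has no nonzero invariant vector.

Given $K$ and $\varepsilon$, dominated convergence shows that $\chi_k\to1$ weakly in $C(K)$. The weak and norm closures of a convex set coincide, so some finite convex combination satisfies $\|\sum t_k\chi_k-1\|_K<\varepsilon^2/2$. For the unit vector $v=(\sqrt{t_k})_k$ and $x\in K$,
$$
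\|\pi(x)v-v\|^2=2-2\operatorname{Re}\sum t_k\chi_k(x)<\varepsilon^2 .\qquad∎
$$

Theorems A and C(b) together give the characterization in [FHU1]: a compact group is metrizable if and only if all its dense subgroups have discrete duals.
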